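\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mt}{\widetilde M}

\begin{document}

\title{Overtwisted approximations of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a transversely oriented $C^{1,0}$ foliation of a closed oriented 3-manifold, other than a foliation by spheres, is a $C^0$ limit of overtwisted contact structures if and only if its plane field is tangent to a compressible torus. If there is no such torus, every nearby contact structure is universally tight. In particular, this is the case for Reebless $C^1$ foliations.

With tangent spheres counted alongside compressible tori, the same dichotomy holds for every continuous plane field that is a limit of both positive and negative contact structures.
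\end{abstract}

\maketitle

\section{Introduction}

In \cite{ET}, Eliashberg and Thurston proved that contact structures close to a taut $C^2$ foliation are weakly symplectically fillable and universally tight. For Reebless $C^2$ foliations, Colin \cite{Colin} showed that some approximating contact structures are universally tight, and Bowden \cite{B1}, following a partial result of Vogel \cite{Vogel}, showed that all sufficiently close ones are. Lower regularity is different. Kazez and Roberts (Theorem~7.4 of \cite{KR}) constructed smoothly taut $C^{\infty,0}$ foliations that are limits both of fillable, universally tight contact structures and of overtwisted ones. Their foliations are tangent to a compressible torus that is not a leaf.

In this paper we determine exactly when overtwisted approximations exist. Let $\mathcal F$ be a transversely oriented $C^{1,0}$ foliation, not by spheres. We prove in Corollary~\ref{foliations} that if $T\mathcal F$ is tangent to a compressible torus, then it is a $C^0$ limit of overtwisted contact structures, and that otherwise it has a $C^0$ neighborhood in which every contact structure is universally tight. No tautness is assumed. Integrability is not needed either: our main result, Theorem~\ref{main}, is a statement about continuous plane fields.

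This identifies all the topologically taut foliations that behave like the examples of Kazez and Roberts (Corollary~\ref{both}). It also extends Bowden's theorem to $C^1$ foliations (Corollary~\ref{C1}), as he predicted in the introduction to \cite{B2}. The problem of extending that theorem to continuous tangent plane fields is also raised in \cite{M1,M2}. For weak fillability we obtain a complete answer only when the tangent tori separate, as they do in a rational homology sphere (Corollary~\ref{fillable}).

The proof in \cite{B1} uses $C^2$ normal forms near torus leaves. Here there are no such normal forms, and tangent tori need not even be disjoint. Instead we work in the universal cover. Sullivan \cite{Sullivan} built a dominating 2-form from closed transversals; in Theorem~\ref{field} we build one from a locally finite family of transverse lines. The form may be unbounded, but Theorem~\ref{tight} shows that it still forces tightness. For the converse, Theorem~\ref{torsion} inserts Giroux torsion along an arbitrary tangent torus, about which nothing is known beyond its tangency.

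\section{Definitions}

Throughout, $M$ is a closed, connected, oriented Riemannian 3-manifold with universal cover $\Mt$. Objects on $M$ and their lifts have the same names. Plane fields are continuous and transversely oriented, and contact structures are smooth. We write $\eta$ for a plane field and $\alpha$ for its defining 1-form of unit length.

Following \cite{KR}, a foliation is $C^{1,0}$ if its leaves are $C^1$ immersed and their tangent planes vary continuously. It is $C^{\infty,0}$ if in addition the leaves are smooth, and it is $C^1$ if it has an atlas of $C^1$ foliation charts. It is {\sl topologically taut}, respectively {\sl smoothly taut}, if each leaf meets a closed topological, respectively smooth, transversal. A plane field is {\sl everywhere taut} if each point lies on a smooth closed transversal.

\begin{definition}
A {\sl tangent surface} of $\eta$ is a closed, connected, $C^1$ embedded surface whose tangent planes belong to $\eta$. A tangent surface of a foliation that is not a leaf is a {\sl phantom} surface.
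\end{definition}

Tangent surfaces are two-sided. Hence a tangent torus either has a compressing disk or is $\pi_1$-injective.

\begin{definition}
A plane field is {\sl approximable} if it is a $C^0$ limit of positive contact structures and also a $C^0$ limit of negative contact structures.
\end{definition}

\begin{definition}
A {\sl dominating field} for $\eta$ is a smooth, divergence free vector field $X$ on $\Mt$ such that, for some constant $c>0$,
$$|X|\ge 1\qquad\text{and}\qquad \alpha(X)\ge c\,|X|.$$
\end{definition}

Notice that $X$ is not required to be bounded, or invariant under deck transformations. Notice also that $X$ dominates every plane field in some $C^0$ neighborhood of $\eta$.

We use two results about foliations.

\begin{thm}[Theorem~1.2 of \cite{KR3}; see also \cite{B2}]\label{approx}
A transversely oriented $C^{1,0}$ foliation of $M$ that is not a foliation by spheres is approximable.
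\end{thm}

\begin{thm}[\cite{Novikov,Solodov}]\label{novikov}
If such a foliation has no Reeb component, then its leaves are $\pi_1$-injective and $\pi_2(M)=0$.
\end{thm}

A {\sl torsion domain} is a contact embedding of
$$\big(T^2\times[0,2\pi],\ \ker(\cos\theta\,dx-\sin\theta\,dy)\big).$$
The following facts from contact topology are standard.

\begin{thm}\label{facts}
Let $\xi$ be a positive contact structure.
\begin{enumerate}
\item {\rm\cite{E2}} If $\xi$ is tight, its Euler class vanishes on embedded spheres, and every Legendrian unknot has $tb\le-1$.
\item {\rm\cite{G1,G2}} A closed oriented surface can be made convex by a $C^\infty$ small perturbation. If $\xi$ is tight, no dividing curve of a convex torus bounds a disk in the torus.
\item {\rm\cite{GH,NW}} If $(M,\xi)$ contains a torsion domain that separates $M$, it is not weakly fillable.
\end{enumerate}
\end{thm}

\section{Dead end components}

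A piecewise smooth path $\gamma$ is {\sl positive} if $\alpha(\dot\gamma)>0$ everywhere, one-sided derivatives included. Write $p\prec q$ if a positive path runs from $p$ to $q$. This relation is transitive, and it is open in $M\times M$.

\begin{definition}
A {\sl future set} is a nonempty open set $U$ such that $p\in U$ and $p\prec q$ imply $q\in U$. A {\sl sink} is a minimal future set. A {\sl source} is a sink for the opposite transverse orientation.
\end{definition}

For example, $I(p)=\{q: p\prec q\}$ is a future set. Since $\prec$ is open, every future set $U$ satisfies
\begin{equation}\label{closure}
I(p)\subset U\quad\text{for all } p\in\overline U.
\end{equation}
In particular, no positive loop meets the frontier of $U$.

The first two lemmas go back to Novikov and Goodman \cite{Novikov,Goodman}. For continuous plane fields, compare \cite{CF} and Proposition~B.3 of \cite{M1}.

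\begin{lemma}\label{boundary}
If $U\ne M$ is a future set, then $\overline U$ is a $C^1$ submanifold with interior $U$, bounded by a nonempty finite union of tangent surfaces. If none of these is a sphere, they are all tori.
\end{lemma}

\begin{proof}
Let $q$ be a frontier point, and choose coordinates in which $\alpha_q=dz$. Given $\epsilon>0$, there is a convex neighborhood of $q$ on which $\alpha$ is positive on the cone $v_z>\epsilon|(v_x,v_y)|$. By \eqref{closure}, at each frontier point in this neighborhood the upward cone lies in $U$ and the downward cone misses $\overline U$. So near $q$ the frontier is the graph of an $\epsilon$-Lipschitz function, with $U$ above it. As $\epsilon$ is arbitrary, the frontier is differentiable at $q$ with tangent plane $\eta_q$. It is $C^1$ because $\eta$ is continuous.

A vector field positively transverse to $\eta$ points inward along $\partial\overline U$. Therefore $\chi(\partial\overline U)=2\chi(\overline U)=0$, and the last statement follows.
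\end{proof}

\begin{lemma}\label{sinks}
Every future set contains a sink. Any two points of a sink $C$ are joined, in either order, by a positive path in $C$.
\end{lemma}

\begin{proof}
The closures of a chain of future sets have a common point $p$, and by \eqref{closure} each member of the chain contains $I(p)$. So Zorn's lemma applies. If $C$ is a sink and $p\in C$, then $I(p)=C$ by minimality.
\end{proof}

It follows that $\eta$ is everywhere taut if and only if $M$ is a sink, and if and only if $M$ is a source.

\begin{lemma}\label{loops}
Let $C$ be a sink, let $o\in C$, and suppose the image $H$ of $\pi_1(C,o)$ in $\pi_1(M,o)$ contains $\mathbb Z^2$. Then there are positive loops $a,b$ at $o$ such that $a^m=b^n$ in $\pi_1(M,o)$ only when $m=n=0$.
\end{lemma}

\begin{proof}
Let $S\subset H$ be the monoid consisting of $1$ and the classes of positive loops at $o$. We first check that $S$ generates $H$. Nearby points have a nearby common successor, so a loop in $C$ is homotopic to a concatenation of positive paths and reversed positive paths. For each vertex $p$ of the concatenation, choose positive paths $\sigma_p$ from $o$ to $p$ and $\tau_p$ from $p$ to $o$. If $e$ is a positive path from $p$ to $q$, then
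$$\sigma_p\,e\,\sigma_q^{-1}=(\sigma_p\,e\,\tau_q)(\sigma_q\tau_q)^{-1}\in SS^{-1},$$
as required.

Next we remove torsion. By the prime decomposition, $\pi_1(M)$ is a free product of finite groups and torsion free groups. Hence $H$ has a torsion free normal subgroup $H_0$ of finite index. A generating submonoid of a finite group is the whole group, so we can choose coset representatives $t_i\in S$, and elements $t_i'\in S$ with $t_it_i'\in H_0$. The Schreier generators of $H_0$ have the form
$$t_i\,s\,t_j^{-1}=(t_i\,s\,t_j')(t_jt_j')^{-1},\qquad s\in S.$$
Thus $S_0=S\cap H_0$ generates $H_0$. Since $\overline C$ is a compact manifold, a finite subset of $S_0$ already does.

Fix $a\ne1$ in $S_0$, and suppose no $b\in S_0$ works. As $H_0$ is torsion free, every nontrivial element of $S_0$ then has a nonzero power equal to a nonzero power of $a$. So some $z=a^N$, $N>0$, commutes with a finite generating set and is central in $H_0$. The image of $S_0$ in $H_0/\langle z\rangle$ is a monoid whose elements have finite order. It is therefore a subgroup, hence the whole quotient. So $H_0/\langle z\rangle$ is a torsion group. This is impossible, because $H_0$ contains a copy of $\mathbb Z^2$.
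\end{proof}

\section{Dominating fields}

The two loops of Lemma~\ref{loops} give two ways to go to infinity in $\Mt$. This is enough to send all lifts of $o$ to infinity without infinite congestion, somewhat as in the constructions of Block and Weinberger \cite{BW}, but with no bound on multiplicity.

\begin{lemma}\label{rays}
Let $a,b$ be as in Lemma~\ref{loops}. At each lift of $o$ one can choose one of the two rays lifting $aaa\cdots$ and $bbb\cdots$ so that the chosen rays are proper, and each compact subset of $\Mt$ meets only finitely many of them.
\end{lemma}

\begin{proof}
The rays are proper because $a$ and $b$ have infinite order. Fix a lift $\tilde o$, so that the lift of $a$ starting at $g\tilde o$ ends at $ga\tilde o$. Given a compact set $K$, let $F$ be the finite set of $h\in\pi_1(M,o)$ for which the lift of $a$ or of $b$ starting at $h\tilde o$ meets $K$.

If both rays from $g\tilde o$ meet $K$, there are $m,n\ge0$ with $ga^m,gb^n\in F$. Then $a^{-m}b^n\in F^{-1}F$. The map $(m,n)\mapsto a^{-m}b^n$ is injective, so there are finitely many possibilities for $(m,n)$, and hence for $g$.

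Now choose at each $g\tilde o$ a ray whose distance from $\tilde o$ is the larger of the two. It meets a ball about $\tilde o$ only if both rays do.
\end{proof}

\begin{thm}\label{field}
Suppose that every boundary component of every sink and source of $\eta$ is an incompressible torus. Then $\eta$ has a dominating field. If $\eta$ is everywhere taut, the field can be taken to be lifted from $M$.
\end{thm}

\begin{proof}
Fix $p\in M$. We first construct a locally finite 1-cycle $Z$ in $\Mt$. It will be a sum of lifts of finitely many positive paths in $M$, with nonnegative multiplicities, and it will contain every lift of one positive path $\sigma$ through $p$.

If $\eta$ is everywhere taut, let $\sigma$ be a positive loop through $p$ and let $Z$ be the sum of its lifts. Otherwise every sink and source has nonempty boundary, so Lemma~\ref{loops} applies to each of them. By Lemma~\ref{sinks} there is a positive path $\sigma$ through $p$ that starts at a point $o_-$ of a source and ends at a point $o_+$ of a sink. Extend each lift of $\sigma$ forward by the ray that Lemma~\ref{rays} assigns to its endpoint. Extend it backward in the same way, using the source. Let $Z$ be the sum of the resulting lines.

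We smooth $Z$ by de Rham's method. Let $V_1,V_2,V_3$ be a framing of $M$. For $u\in\mathbb R^3$ let $\phi_u$ be the time one map of $\sum u_iV_i$, lifted to $\Mt$. Let $\chi\ge0$ be a smooth function on $\mathbb R^3$ with $\chi(0)>0$, supported in a ball so small that $u\mapsto\phi_u(q)$ embeds it for every $q$. Define $X_p$ by requiring
$$\int_{\Mt}\lambda(X_p)\,\vol=\int_{\mathbb R^3}\chi(u)\Big(\int_Z\phi_u^*\lambda\Big)\,du$$
for all compactly supported 1-forms $\lambda$. After a change of variables, a path $\gamma$ of $Z$ contributes
$$\int k(q,s)\,d\phi_u(\dot\gamma(s))\,ds$$
to $X_p(q)$. Here $u$ is determined by $\phi_u(\gamma(s))=q$, and $k$ is $\chi(u)$ times a positive Jacobian. So $X_p$ is smooth. Taking $\lambda$ exact shows that $X_p$ is divergence free.

Only finitely many paths in $M$ are involved. So if the support of $\chi$ is small enough, all the vectors $d\phi_u(\dot\gamma(s))$ lie in a cone $\alpha(v)\ge c_p|v|$ with $c_p>0$. This cone is convex, so it contains $X_p$. The lifts of $\sigma$ contribute a field that is invariant under deck transformations and nonzero over $p$. After scaling, then, $\alpha(X_p)\ge1$ on the full preimage of a neighborhood of $p$.

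Finitely many of these neighborhoods cover $M$. The sum of the corresponding fields $X_p$ is a dominating field.
\end{proof}

Unbounded fields are unavoidable. If a sink is an incompressible $T^2\times I$, then in the universal cover the flux entering $[-L,L]^2\times I$ through the top and bottom is at least of order $L^2$. It must leave through sides whose area is of order $L$.

\section{Tightness}

Gromov and Eliashberg \cite{Gromov,E1} proved that if $(W,\Omega)$ is a compact symplectic 4-manifold, and $\partial W$ is strictly pseudoconvex for an $\Omega$-tame almost complex structure $J$, then the complex tangencies of $\partial W$ form a tight contact structure. A detailed proof is in \cite{Zehmisch}. The noncompact version used in \cite{ET} assumes bounded geometry, which our forms need not have. We therefore check that the same proof works under a weaker hypothesis.

Let $W=\Mt\times[-1,1]$, with the product metric and a symplectic form $\Omega$. Balls are taken in $\Mt\times\mathbb R$. The constant $k$ below is always large enough that normal coordinates on balls of radius $1/k$ are 2-bi-Lipschitz.

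\begin{definition}
An almost complex structure $J$ on $W$ is {\sl $k$-controlled} if
\begin{enumerate}
\item $|Jv|\le k|v|$ and $\Omega(v,Jv)\ge|v|^2/k$ for all $v$, and
\item on the ball of radius $1/k$ about each $q\in W$ there is a 2-form $\Omega_q$ of norm at most $k$, with constant coefficients in normal coordinates, such that $\Omega_q(v,Jv)\ge|v|^2/k$.
\end{enumerate}
\end{definition}

No upper bound is placed on $\Omega$. A tame change of $J$ on a compact set leaves it controlled, for a larger $k$. A uniformly small perturbation of a $k$-controlled structure is $2k$-controlled.

The next lemma is the usual monotonicity argument; see \cite{Sikorav}.

\begin{lemma}\label{confine}
Given a compact set $K\subset W$ and constants $E,k$, there is a compact set $K'\subset W$ with the following property. If $J$ is $k$-controlled, every compact connected $J$-holomorphic curve with nonempty boundary in $K$ and $\Omega$-area at most $E$ lies in $K'$.
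\end{lemma}

\begin{proof}
By (1), the Riemannian area of the curve is at most $k^2E$. Suppose the curve passes through a point $q$ at distance more than $1/k$ from $K$. For $r\le 1/k$, let $m(r)$ be the area of the part of the curve within distance $r$ of $q$, and let $\ell(r)$ be the length of the boundary of that part. By (2), $m(r)$ is at most $k^2$ times the integral of $\Omega_q$ over that part. Coning off each boundary circle in normal coordinates and applying Stokes' theorem gives $m(r)\le C\ell(r)^2$ for almost every $r$, where $C$ depends only on $k$.

The coarea formula gives $\ell(r)\le m'(r)$. Hence $m(1/k)\ge 1/(4Ck^2)$. So the curve passes through the centers of only boundedly many disjoint balls of this kind. Being connected, it stays a bounded distance from $K$.
\end{proof}

\begin{prop}\label{GE}
If $J$ is controlled and $\partial W$ is strictly pseudoconvex, then the complex tangencies of $\partial W$ form a tight contact structure.
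\end{prop}

\begin{proof}
Suppose $D\subset\partial W$ is an overtwisted disk, chosen to have a single, elliptic, singular point. The argument of Gromov and Eliashberg has three steps.

First, $J$ is changed near the singular point, keeping it tame and $\partial W$ pseudoconvex, so that a Bishop family of holomorphic disks with boundary on $D$ emanates from that point. Let $\mathcal M$ be the component of the moduli space containing this family.

Second, pseudoconvexity forces the boundary of each disk in $\mathcal M$ to be transverse to the characteristic foliation of $D$, and to wind once around the singular point. This keeps the boundaries away from $\partial D$ and excludes bubbling at the boundary. Each disk has the same $\Omega$-area as the subdisk of $D$ that it bounds, and this is at most $E=\int_D|\Omega|$.

Third, $J$ is perturbed to be generic, which excludes sphere bubbles. By Gromov compactness, $\mathcal M$ together with the singular point is then a compact 1-manifold with exactly one boundary point. This is absurd.

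The first two steps do not use compactness of $W$. The third needs only that the disks lie in a compact set, on a neighborhood of which $J$ is generic. After the first step, $J$ is $k$-controlled for some $k$. Let $K'$ be the set given by Lemma~\ref{confine} for $D$, $E$ and $2k$. Make the generic perturbation on a relatively compact neighborhood of $K'$, and make it small enough that the new structure is $2k$-controlled. All disks of $\mathcal M$ then lie in $K'$, and the third step applies.
\end{proof}

The symplectic form in the next proof is that of Eliashberg and Thurston \cite{ET}. The point is to align $J$ with the dominating field, so that the size of the field does no harm.

\begin{thm}\label{tight}
Let $\xi_+$ be a positive and $\xi_-$ a negative contact structure on $M$. If they have a common dominating field, then both are universally tight.
\end{thm}

\begin{proof}
Let $X$ be the field, and put $\omega=X\lrcorner\,\vol$ and $R=X/|X|$. Then $\omega$ is closed. Let $\alpha_{\pm1}$ be the unit forms defining $\xi_\pm$, and interpolate linearly to get $\alpha_t$ for $t\in[-1,1]$. Then $|\alpha_t|\le1$, and $\alpha_t(R)\ge c$ for some $c>0$.

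Define $J$ on $W$ as follows. Put $J\partial_t=R$. On $\ker\alpha_t\subset T(\Mt\times\{t\})$, let $J$ be rotation by a right angle, with $(R,w,Jw)$ positively oriented. Since $\alpha_t(R)\ge c$, the norm of $J$ is bounded.

The complex tangencies of $\Mt\times\{\pm1\}$ are $\xi_\pm$. Moreover $-dt\circ J$ restricts to $\alpha_t/\alpha_t(R)$ on each level. So the Levi forms of the two boundary components are positive multiples of $\pm d\alpha_{\pm1}(w,Jw)$. Both are positive, because $\xi_+$ is positive and $\xi_-$ is negative.

Let $\Omega=\omega+\epsilon\,d(t\alpha_0)$. Write a tangent vector as $v=w+xR+y\partial_t$ with $w\in\ker\alpha_t$, so that $Jv=Jw+yR-x\partial_t$. Since $R\lrcorner\,\omega=0$ and $|X|\ge1$,
$$\omega(v,Jv)=\omega(w,Jw)\ge c|w|^2.$$
Since $\alpha_0$ is lifted from $M$, there is a constant $C$ with
$$d(t\alpha_0)(v,Jv)\ge c(x^2+y^2)-C\big(|w|^2+|w|(|x|+|y|)\big).$$
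For small $\epsilon>0$ it follows that
$$\Omega(v,Jv)\ge\tfrac c2|w|^2+\tfrac{\epsilon c}2(x^2+y^2).$$
Thus $\Omega$ is symplectic and condition (1) holds.

For condition (2), let $q=(p,t)$ and let $\nu$ be the positive unit normal to $\ker\alpha_t$ at $p$. On $T_qW$ set
$$\Omega_q=dt\wedge\alpha_t+\tfrac c2\,\nu\lrcorner\,\vol.$$
Then
\begin{align*}
\Omega_q(v,Jv)&\ge c(x^2+y^2)+\tfrac c2\big(|w|^2-|w|(|x|+|y|)\big)\\
&\ge\tfrac c4|w|^2+\tfrac c2(x^2+y^2).
\end{align*}
This estimate holds for the structure built from {\sl any} unit vector $R$ with $\alpha_t(R)\ge c$. The forms $\alpha_t$ and the metric are lifted from a compact manifold. So, however fast $R$ varies, the estimate persists with smaller constants on a ball about $q$ of uniform radius. Thus $J$ is controlled, and Proposition~\ref{GE} shows that the lifts of $\xi_\pm$ are tight.
\end{proof}

\section{Twisting along tangent tori}

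Let $T$ be an oriented torus. Given families $b_s$ of 1-forms and $u_s$ of functions on $T$, the form $\lambda=b_s+u_s\,ds$ satisfies $\lambda\wedge d\lambda=A(b,u)\wedge ds$, where
$$A(b,u)=u\,db+b\wedge du+\dot b\wedge b.$$
Here $d$ is the differential on $T$, and the dot is $\partial/\partial s$. Call a positive contact structure on $T\times I$ {\sl horizontal} if it has the form $\ker(dz+\beta_z)$, with $\beta_z$ a family of 1-forms on $T$.

\begin{lemma}\label{insert}
Let $\xi=\ker(dz+\beta_z)$ be horizontal near $T\times\{0\}$. Let $(b_s,u_s)$, $s\in[0,1]$, be a smooth family with $u_s\ge0$ that equals $(\beta_0,0)$ for $s$ near $0$ and $1$. Suppose that at each point of $T\times[0,1]$, either $A(b,u)>0$ or $(b,u)$ agrees with $(\beta_0,0)$ to first order. Then for small $\epsilon>0$,
$$\lambda_\epsilon=b_s+(\beta_{\epsilon s}-\beta_0)+(u_s+\epsilon)\,ds$$
is a positive contact form. Setting $z=\epsilon s$ and replacing $\xi$ by $\ker\lambda_\epsilon$ on $T\times[0,\epsilon]$ gives a horizontal contact structure.
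\end{lemma}

\begin{proof}
Write $\lambda_\epsilon\wedge d\lambda_\epsilon=(A(b,u)+\epsilon B+O(\epsilon^2))\wedge ds$. Let $Q$ be the compact set where $(b,u)$ agrees with $(\beta_0,0)$ to first order. On $Q$ we have $A(b,u)=0$ and $B=A(\beta,1)|_{z=0}>0$. So $B$ is bounded below by a positive form on a neighborhood of $Q$, where $A(b,u)\ge0$. Outside that neighborhood, $A(b,u)$ is bounded below by a positive form. Hence $\lambda_\epsilon$ is contact for small $\epsilon$. Finally, $u_s+\epsilon>0$, and $\lambda_\epsilon=dz+\beta_z$ for $s$ near $0$ and $1$.
\end{proof}

The first part of the next proof is a form of Giroux's elimination of singularities \cite{G1}, arranged so that the structure stays horizontal.

\begin{prop}\label{twist}
Let $\xi$ be a tight horizontal contact structure on $T\times[-\rho,\rho]$ for which $T\times\{0\}$ is convex. There is a horizontal contact structure, equal to $\xi$ outside $T\times[0,\rho/4]$, that contains a torsion domain whose tori are isotopic to $T\times\{0\}$.
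\end{prop}

\begin{proof}
Write $\beta=\beta_0$. Convexity provides a function $v$ on $T$ with
\begin{equation}\label{convex}
v\,d\beta+\beta\wedge dv>0.
\end{equation}
Let $\Gamma=\{v=0\}$ and $R_\pm=\{\pm v>0\}$. Off $\Gamma$, condition \eqref{convex} says that $d(\beta/v)>0$, so $\Gamma$ is nonempty. By Theorem~\ref{facts}(2), each of $R_+$ and $R_-$ is a union of $n\ge1$ essential annuli. At a zero of $\beta$ we have $d\beta=A(\beta,1)>0$. Hence all zeros of $\beta$ lie in $R_+$.

\smallskip
{\sl Step 1: a nonsingular form.} In each component of $R_+$ choose a compact annulus $P$ containing the zeros of $\beta$ in that component. Take $\partial P$ close and parallel to $\Gamma$, so that it is transverse to $\ker\beta$. The Liouville flow of $\beta/v$ gives coordinates near $\partial P$, and we extend them to coordinates $(r,\varphi)\in[-1,1]\times S^1$ on $P$. Near $\partial P$ we then have $\beta/v=g(r)\,d\varphi$, with $g'>0$ and $g(-1)<0<g(1)$. Extend $g$ so that $g'>0$ and $g(0)=0$. Let $f$ be a bump function supported near $0$ with $f(0)>0$. Set
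$$\beta'=v\,\big(g(r)\,d\varphi\pm f(r)\,dr\big)$$
on each $P$, and $\beta'=\beta$ elsewhere. Then $\beta'$ is nowhere zero, and $d(\beta'/v)>0$ off $\Gamma$.

We claim that the $n$ signs can be chosen so that $\beta'$ is homotopic to a constant form through nowhere zero forms. Let $Y$ be a vector field directing $\ker\beta'$. It is transverse to $\Gamma$, so its winding number along $\Gamma$ is zero. Each of the $2n$ annuli contains a closed orbit, by the Poincar\'e--Bendixson theorem. Closed orbits are essential since $Y$ has no zeros, and there is only one in each annulus by Stokes' theorem applied to $\beta'/v$. The other orbits spiral onto these.

Pick a point on each component of $\Gamma$. Follow its orbit in both directions until it first meets fixed short transversals to the two adjacent closed orbits. Joining the ends along these transversals gives an embedded loop $\gamma$ that meets each component of $\Gamma$ once. Relative to the tangent of $\gamma$, the field $Y$ makes a half turn at each closed orbit, and it makes no other turns. The sense of the half turn is determined by the orientation of the closed orbit, and in $R_+$ we control that orientation by the choice of sign. Choose the signs so that the $n$ half turns in $R_+$ cancel the $n$ half turns in $R_-$. The tangent of an embedded essential loop in a torus has winding number zero. So $Y$ has winding number zero along $\gamma$, which proves the claim.

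\smallskip
{\sl Step 2: making it a level.} Choose $v_1>0$ so small that $\beta'=\beta$ and $\beta\wedge dv>0$ on $\{0\le v\le v_1\}$. Let $\psi$ be smooth and nondecreasing, positive exactly on $(0,\infty)$, and equal to $1$ on $[v_1,\infty)$. Let $\tau:[0,1]\to[0,1]$ be smooth and supported in $[\frac14,\frac34]$, with $\tau(\frac12)=1$. Let $\kappa\ge0$ be smooth and positive exactly on $(\frac18,\frac78)$. Put
$$b_s=\beta+\tau(s)(\beta'-\beta),\qquad u_s=\Lambda\,\kappa(s)\,v\,\psi(v),$$
where $\Lambda>0$ is a constant. Then
$$A(b,u)=\Lambda\kappa\,\big[\psi(v)\,(v\,db+b\wedge dv)+v\,\psi'(v)\,b\wedge dv\big]+\dot\tau\,(\beta'-\beta)\wedge b.$$
The bracket is positive on $R_+$, and the last term has compact support in $R_+\times(\frac18,\frac78)$. So for large $\Lambda$, the form $A(b,u)$ is positive on this open set. Off it, $(b,u)$ agrees with $(\beta,0)$ to first order.

Apply Lemma~\ref{insert}. On the level $s=\frac12$ the new contact form restricts to $\beta'+O(\epsilon)$. For small $\epsilon$ this is nowhere zero and homotopic to a constant form.

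\smallskip
{\sl Step 3: rotating.} Take this level as the new level $0$. Its form is now
$$\beta_0=\varrho\,(\cos\theta_0\,dx-\sin\theta_0\,dy),$$
with $\varrho>0$ and with $\theta_0$ a real valued function on $T$. For a large integer $j$, choose smooth functions $\theta_s$ on $T$ such that
\begin{enumerate}
\item $\theta_s=\theta_0$ for $s\le\frac18$, and $\theta_s=\theta_0+2\pi j$ for $s\ge\frac78$,
\item $\dot\theta_s>0$ for $\frac18<s<\frac78$, and
\item for $\frac13\le s\le\frac23$, the function $\theta_s$ is constant on $T$, and it increases by $4\pi$ over this interval.
\end{enumerate}
Let $b_s=\varrho\,(\cos\theta_s\,dx-\sin\theta_s\,dy)$ and $u_s=0$. Then $A(b,u)=\varrho^2\dot\theta\,dx\wedge dy$, so Lemma~\ref{insert} applies again.

On $T\times[\frac13,\frac23]$ the form $b_s$ is itself contact, with a torsion domain in the interior, and $\lambda_\epsilon\to b_s$ smoothly as $\epsilon\to0$. The Moser vector field of the linear path from $b_s$ to $\lambda_\epsilon$ is therefore small. Its flow carries this torsion domain to one for $\ker\lambda_\epsilon$.
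\end{proof}

\begin{thm}\label{torsion}
Let $\eta$ be a $C^0$ limit of positive contact structures, and let $T$ be a tangent torus of $\eta$. Then every $C^0$ neighborhood of $\eta$ contains a positive contact structure that either is overtwisted or has a torsion domain whose tori are isotopic to $T$. If $T$ is compressible, this structure is overtwisted. If $T$ separates, it is not weakly fillable.
\end{thm}

\begin{proof}
Fix a smooth vector field $V$ positively transverse to $\eta$. In this proof, normalize defining forms to equal $1$ on $V$, and measure the distance between plane fields by the supremum norm of the difference of these forms.

Let $\delta>0$, and let $\xi$ be a positive contact structure within $\delta$ of $\eta$. If $\xi$ is overtwisted we are done, so suppose it is tight. Choose a smooth torus $T_0$ that is $C^1$ close to $T$ and convex for $\xi$. The flow of $V$ gives a neighborhood $N=T_0\times[-\rho,\rho]$ with $V=\partial_z$. If $T_0$ is close enough to $T$ and $\rho$ is small, then $\ker dz$ is within $\delta$ of $\eta$ on $N$, and translations in $z$ change norms by a factor of at most $2$. On $N$ we have $\xi=\ker(dz+\beta_z)$ with $|\beta_z|<2\delta$.

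Let $\xi'$ be the result of applying Proposition~\ref{twist} in $N$, and write $\xi'=\ker(dz+\beta'_z)$ there. We have no estimate for $\beta'_z$ when $z\in[0,\rho/4]$, but none is needed. Let $h$ be a diffeomorphism of $[-\rho,\rho]$ that is the identity near the endpoints, satisfies $0<h'\le2$, and has very small derivative on $[0,\rho/4]$. Push $\xi'$ forward by $(p,z)\mapsto(p,h(z))$. At height $h(z)$ the result is defined by $dz+h'(z)\beta'_z$. The second term has norm at most $8\delta$: this holds on $[0,\rho/4]$ by the choice of $h$, and elsewhere because $\beta'_z=\beta_z$. So the new contact structure is within $9\delta$ of $\eta$, and it has the required torsion domain.

Every rational slope occurs as the slope of a linearly foliated torus in a torsion domain. If $T$ is compressible, one of these tori therefore has a Legendrian leaf bounding a compressing disk. The contact framing of this leaf agrees with the framing given by the torus, and hence with the framing given by the disk. It is thus an unknot with $tb=0$, and the structure is overtwisted by Theorem~\ref{facts}(1). The last statement follows from Theorem~\ref{facts}(3), since overtwisted structures are not weakly fillable either.
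\end{proof}

\section{Contact structures near a foliation}

\begin{thm}\label{main}
Let $\eta$ be an approximable continuous plane field on $M$. The following are equivalent.
\begin{enumerate}
\item No tangent surface of $\eta$ is a sphere or a compressible torus.
\item There is a dominating field for $\eta$.
\item Every contact structure, positive or negative, in some $C^0$ neighborhood of $\eta$ is universally tight.
\item The plane field $\eta$ is not a $C^0$ limit of overtwisted positive contact structures.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{boundary} and Theorem~\ref{field}, (1) implies (2).

Assume (2). The field dominates every plane field in some neighborhood of $\eta$, and this neighborhood contains contact structures of both signs. Given any contact structure in it, choose one of the opposite sign and apply Theorem~\ref{tight}. This proves (3), and (3) clearly implies (4).

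Suppose (1) fails. If there is a compressible tangent torus, (4) fails by Theorem~\ref{torsion}. If there is a tangent sphere, the Euler class of $\eta$ takes the value $\pm2$ on it. The same is true for all nearby contact structures, so they are overtwisted by Theorem~\ref{facts}(1), and again (4) fails.
\end{proof}

Reversing the orientation of $M$ shows that (4) may be replaced by its analogue for negative contact structures.

In the next three corollaries, $\mathcal F$ is a transversely oriented $C^{1,0}$ foliation of $M$ that is not a foliation by spheres. The excluded case holds no tight approximations: by the Euler class argument above, any contact structure near a foliation by spheres is overtwisted. See Remark~8.15 of \cite{MZ} for examples.

\begin{cor}\label{foliations}
If $T\mathcal F$ has a compressible tangent torus, then it is a $C^0$ limit of overtwisted contact structures of either sign. Otherwise, every contact structure sufficiently $C^0$ close to $T\mathcal F$ is universally tight.
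\end{cor}

\begin{proof}
By Theorem~\ref{approx}, Theorem~\ref{main} applies. It remains to exclude tangent spheres when there is no compressible tangent torus. In that case $\mathcal F$ has no Reeb component, so $\pi_2(M)=0$ by Theorem~\ref{novikov}. The Euler class of $T\mathcal F$ then vanishes on every sphere, so no sphere is tangent.
\end{proof}

\begin{cor}\label{both}
Suppose $\mathcal F$ is topologically taut. It can be $C^0$ approximated both by weakly fillable, universally tight contact structures and by overtwisted contact structures if and only if it has a compressible phantom torus.
\end{cor}

\begin{proof}
Since $\mathcal F$ is Reebless, Theorem~\ref{novikov} shows that $M\ne S^1\times S^2$ and that a compressible tangent torus cannot be a leaf. Corollary~7.3 of \cite{KR} states that a topologically taut $C^{1,0}$ foliation of a manifold other than $S^1\times S^2$ has weakly fillable, universally tight approximations. Now apply Corollary~\ref{foliations}.
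\end{proof}

\begin{cor}\label{C1}
Suppose $\mathcal F$ is $C^1$. Every contact structure sufficiently $C^0$ close to $T\mathcal F$ is universally tight if and only if $\mathcal F$ is Reebless.
\end{cor}

\begin{proof}
The transverse coordinate of a $C^1$ foliation chart has zero differential along any tangent surface. So tangent surfaces are leaves. By Theorem~\ref{novikov}, there is a compressible torus leaf if and only if there is a Reeb component.
\end{proof}

Finally we turn to fillability. The hypothesis of the next corollary holds automatically if $M$ is a rational homology sphere, or is irreducible and atoroidal.

\begin{cor}\label{fillable}
Let $\eta$ be an approximable plane field whose tangent tori all separate $M$. Every positive contact structure sufficiently $C^0$ close to $\eta$ is weakly fillable if and only if $\eta$ is everywhere taut.
\end{cor}

\begin{proof}
If $\eta$ is everywhere taut, we recover the argument of \cite{ET}. The field of Theorem~\ref{field} is lifted from $M$, so the form $\Omega$ in the proof of Theorem~\ref{tight} descends to $M\times[-1,1]$ and is positive on $\xi_\pm$. Capping off the negative end by \cite{E3} gives a weak filling of $\xi_+$.

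If $\eta$ is not everywhere taut, Lemma~\ref{boundary} provides a tangent sphere or a tangent torus. In the first case, nearby contact structures are overtwisted. In the second, Theorem~\ref{torsion} applies.
\end{proof}

\begin{example}[Tight, but not always fillable]
Let $\Sigma$ be a closed surface of genus two, and let $\gamma\subset\Sigma$ be an essential separating curve with collar coordinate $y$. Let $f:\Sigma\to\mathbb R$ be smooth off $\gamma$ and equal to $y^{1/3}$ near $\gamma$. As in Proposition~4.5 of \cite{KR}, the graphs of the functions $f+\mathrm{const}$ form a $C^{\infty,0}$ foliation $\mathcal F$ of $\Sigma\times S^1$ with phantom torus $T=\gamma\times S^1$.

Each circle fiber off $T$ is a closed transversal meeting every leaf. So $\mathcal F$ is smoothly taut, and the boundary of any sink or source is contained in $T$. Since $T$ is incompressible, Theorems~\ref{field} and~\ref{main} show that all nearby contact structures are universally tight. Arbitrarily close to $T\mathcal F$, some of them are weakly fillable, by Corollary~7.3 of \cite{KR}, and some are not, by Theorem~\ref{torsion}.
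\end{example}

One case of the fillability problem remains. If a foliation is not everywhere taut but has no separating tangent torus, then all nearby contact structures are universally tight. We do not know whether they must be weakly fillable.

\end{document}
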